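\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{V}_{n,p}}
\newcommand{\Op}{\mathcal{V}_{p,p}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\beps}{\bm{\epsilon}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert_2}
\newcommand{\hyp}{{}_0F_1\!\left(\frac n2,\frac{D^2}{4}\right)}

\title{Exact Conditions for the Propriety of Conjugate Priors\\ on the Stiefel Manifold}
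\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint conjugate prior for the matrix Langevin distribution has a concentration parameter $\nu>0$ and a modal parameter $\Psi$. Pal, Sengupta, Mitra and Banerjee showed that it is proper if $\nrm{\Psi}<1$ and improper if $\nrm{\Psi}>1$, and left the case $\nrm{\Psi}=1$ open. We settle that case in every dimension. The prior is proper exactly when $\nu$ lies below an explicit threshold, which depends on the number of singular values of $\Psi$ equal to one. We also determine the normalizing constant up to bounded factors, uniformly in $\Psi$, and characterize the samples for which the uniform improper prior gives a proper posterior. The proofs rest on a sharp two-sided estimate for the hypergeometric function ${}_0F_1$ of two matrix arguments. We establish this estimate for the Bessel function of an arbitrary root system with nonnegative multiplicities, which proves a conjecture of Graczyk and Sawyer.
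\end{abstract}

\section{Introduction}

An observation that consists of $p$ orthonormal directions in $\R^n$ is a point of the Stiefel manifold $\St$. The basic model for such data is the matrix Langevin distribution \citep{Downs,KM,Chikuse}. Its parameter is an $n\times p$ matrix $F$, which is usually interpreted through the singular value decomposition $F=MDV^T$. The matrices $M$ and $V$ give the orientation, and the diagonal $\bd$ of $D$ gives the concentration.

\citet{HG} studied conjugate priors of the type introduced by \citet{DY} for this model. They treated the sphere ($p=1$) in both natural and polar coordinates, and for general $p$ they characterized the proper conjugate priors relative to Lebesgue measure on $F$. \citet{Pal} constructed a conjugate family directly on $(M,\bd,V)$, indexed by $\nu>0$ and $\Psi\in\R^{n\times p}$. Their Theorem~1 states that the prior is proper if $\nrm{\Psi}<1$ and improper if $\nrm{\Psi}>1$, and they pose the case $\nrm{\Psi}=1$ as an open problem. This case also arises from data. For example, the mean of two independent uniformly distributed orthogonal matrices has norm one with probability $1/2$.

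When $\nrm{\Psi}=1$, the exponential factors in the prior cancel along some directions, and propriety is decided by polynomial factors. The exponential bounds of \citet{Pal} do not detect these. One needs upper and lower bounds of the same order for ${}_0F_1$ of two matrix arguments. They must remain valid when singular values coincide or are of very different sizes.

This function is a Bessel function of the root system $B_p$. \citet[Conjecture~18]{GSa} conjectured a two-sided estimate for the Bessel function of any root system. They proved it in type $A$ \citep{GSa,GSb}, and \citet{AT} obtained optimal bounds for dihedral groups. For general root systems, \citet{RdJ} found the asymptotic behavior away from the walls of the chamber, and \citet{DH} proved heat kernel bounds whose upper and lower Gaussian exponents differ. Recently \citet{Langen} proved the conjectured upper bound when one argument is fixed and regular, following work of \citet{Clerc} on Cartan motion groups. Upper bounds for multiplicity one are given by \citet{LZ}. These results do not provide the two-sided estimate for $B_p$ with $p\ge3$.

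In this article we prove the conjecture for all root systems and all nonnegative multiplicities (Theorem~\ref{thm:bessel}), and we use it to complete the theorem of \citet{Pal}. Our main result, Theorem~\ref{thm:main}, says that if $\nrm{\Psi}=1$ and exactly $r$ singular values of $\Psi$ equal one, then the prior is proper if and only if $\nu<\nu^*(r)$, where
\begin{equation}\label{eq:threshold}
\nu^*(r)=
\begin{cases}
1+\dfrac{p-r-2}{n-1}, & r\le p-2,\\[2.2ex]
1-\dfrac{2}{2n-p}, & r=p-1,\\[2.2ex]
1-\dfrac{4}{2n-p-1}, & r=p.
\end{cases}
\end{equation}

We then go beyond the question of finiteness. We find the order of the marginal density of $\bd$ and of the normalizing constant, uniformly in $\Psi$. The latter is a product of powers on a range of $\nu$ that we determine exactly. We also extend the criterion to base measures of polynomial growth, and we give a necessary and sufficient condition for posterior propriety under the uniform prior.

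Section~\ref{sec:bessel} contains the estimate for Bessel functions, and Section~\ref{sec:ML} specializes it to the matrix Langevin distribution. The results on the prior and the posterior are stated in Sections~\ref{sec:prior} and~\ref{sec:post} and proved in the Appendix. Section~\ref{sec:disc} discusses their limits.

\paragraph{Notational Convention}
\begin{itemize}
\renewcommand\labelitemi{}
\item $n,p$ = Integers with $n\ge p\ge1$ and $n\ge2$.
\item $\St=\{X\in\R^{n\times p}:X^TX=\mathbf I_p\}$, so that $\Op=O(p)$.
\item $\mu,\mu_2$ = Invariant probability measures on $\St$ and $\Op$.
\item $\mu_1$ = Lebesgue measure on $\R_+^p=(0,\infty)^p$.
\item $\Sp=\{\bd\in\R^p:d_1>\dots>d_p>0\}$, with closure $\overline{\mathcal S}_p$.
\item $D$ = Diagonal matrix with diagonal $\bd$.
\item $\bpsi=(\psi_1,\dots,\psi_p)$ = Singular values of $\Psi$ in decreasing order, so that $\nrm{\Psi}=\psi_1$.
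\item $\etr(\cdot)=\exp(\operatorname{tr}(\cdot))$, $\ind(\cdot)$ = indicator function, and $a\vee b=\max(a,b)$.
\item $f\lesssim g$ means $f\le Cg$ for a constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The dependence of the constants is stated each time.
\item Numbered results of \citet{Pal} refer to the arXiv version.
\end{itemize}

\section{Properties of the Bessel function of a root system}\label{sec:bessel}

Only Theorem~\ref{thm:bessel} of this section is used later.

Let $R\subset\R^p$ be a reduced root system, not necessarily crystallographic, scaled so that $\ip\alpha\alpha=2$ for all $\alpha\in R$. Let $G$ be the finite group generated by the reflections $s_\alpha x=x-\ip\alpha x\alpha$, and let $e$ be its identity. Fix a positive subsystem $R_+$, with closed chamber $\mathcal C=\{x:\ip\alpha x\ge0\text{ for all }\alpha\in R_+\}$. Let $k:R\to[0,\infty)$ be $G$-invariant, and put
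\[
\kappa=\sum_{\alpha\in R_+}k_\alpha,\qquad A=2\cdot7^{|R_+|}.
\]
The Dunkl kernel $E_k$ is the real analytic function on $\R^p\times\R^p$ that satisfies $E_k(0,y)=1$ and
\begin{equation}\label{eq:dunkl}
\partial_\xi E_k(x,y)+\sum_{\alpha\in R_+}k_\alpha\frac{\ip\alpha\xi}{\ip\alpha x}\bigl\{E_k(x,y)-E_k(s_\alpha x,y)\bigr\}=\ip\xi yE_k(x,y)
\end{equation}
for all $\xi\in\R^p$, where the derivative acts on $x$. We use two further properties. First, $E_k(wx,wy)=E_k(x,y)$ for $w\in G$ \citep{Dunkl,dJ93}. Second, $E_k>0$ on $\R^p\times\R^p$ \citep{Ros99}. The Bessel function is
\[
J_k(x,y)=\frac1{|G|}\sum_{w\in G}E_k(x,wy).
\]

\begin{theorem}\label{thm:bessel}
For all $x,y\in\mathcal C$,
\[
J_k(x,y)\asymp E_k(x,y)\asymp e^{\ip xy}\prod_{\alpha\in R_+}\bigl(1+\ip\alpha x\ip\alpha y\bigr)^{-k_\alpha},
\]
with constants that depend only on $R$ and $k$.
\end{theorem}

Fix $x,y\in\mathcal C$. For $w\in G$, $\alpha\in R$ and $t\ge0$ define
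\[
a(w)=\ip x{y-wy},\qquad u_\alpha(w)=\ip\alpha x\ip\alpha{wy},\qquad v_w(t)=e^{-t\ip xy}E_k(tx,wy).
\]
We abbreviate $u_\alpha=u_\alpha(e)\ge0$. Note that $u_{-\alpha}(w)=u_\alpha(w)$ and
\begin{equation}\label{eq:step}
a(s_\alpha w)=a(w)+u_\alpha(w).
\end{equation}
Take a reduced expression $w=s_{\beta_q}\cdots s_{\beta_1}$ and put $w_0=e$, $w_j=s_{\beta_j}w_{j-1}$. Then $q\le|R_+|$ and $w_{j-1}^{-1}\beta_j\in R_+$ \citep[Sections~1.6--1.8]{Hum}. Hence $u_{\beta_j}(w_{j-1})\ge0$, and \eqref{eq:step} gives
\begin{equation}\label{eq:chain}
0=a(w_0)\le a(w_1)\le\dots\le a(w_q)=a(w).
\end{equation}
Next, evaluate \eqref{eq:dunkl} at $(tx,wy)$ with $\xi=x$, and use $E_k(ts_\alpha x,wy)=E_k(tx,s_\alpha wy)$. This yields
\begin{equation}\label{eq:ode}
t\,v_w'(t)=-t\,a(w)v_w(t)+\sum_{\alpha\in R_+}k_\alpha\bigl\{v_{s_\alpha w}(t)-v_w(t)\bigr\},\qquad v_w(0)=1,
\end{equation}
first for $x$ in the interior of $\mathcal C$ and then for all $x\in\mathcal C$ by continuity.

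Systems of this kind were used by \citet{dJ93}, \citet{RdJ}, \citet{AT} and \citet{Langen}. We shall follow the largest and the smallest component along a ray, a device used in the trigonometric setting by \citet{Opdam} and \citet{Schapira}. The new ingredient is Lemma~\ref{lem:match}. It shows that, above the scale $a(w)$, the values of $a$ at the neighbors $s_\alpha w$ of $w$ are comparable to its values at the neighbors of $e$.

\begin{lemma}\label{lem:pair}
Let $h\ge0$, and let $b_1,b_2,c_1,c_2$ be real numbers with $|b_1|\ge|b_2|$ and $|c_1|\ge|c_2|$. Suppose that $b_1b_2=c_1c_2$ and $|b_1+b_2-c_1-c_2|\le4h$. Then for $i=1,2$,
\[
\tfrac17\,(|b_i|\vee h)\le|c_i|\vee h\le7\,(|b_i|\vee h).
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:pair}]
By symmetry we may assume $|b_1|\ge|c_1|$. If $b_1=0$, all four numbers vanish. Otherwise the equality of the products gives $|b_2|\le|c_2|$. Therefore
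\[
|b_1|\le|b_1+b_2|+|b_2|\le|c_1+c_2|+4h+|c_2|\le7\,(|c_1|\vee h),
\]
which settles $i=1$. If $|c_2|\le h$, then $|b_2|\vee h=|c_2|\vee h=h$. If $|c_2|>h$, then $|c_1|>h$, so $|b_1|\le7|c_1|$ and $|c_2|=|b_1||b_2|/|c_1|\le7|b_2|$.
\end{proof}

\begin{lemma}\label{lem:match}
For every $w\in G$ there is a permutation $\pi$ of $R_+$ such that, for all $\alpha\in R_+$, we have $k_{\pi\alpha}=k_\alpha$ and
\[
A^{-1}\bigl(u_\alpha\vee a(w)\bigr)\le a(s_{\pi\alpha}w)\vee a(w)\le A\bigl(u_\alpha\vee a(w)\bigr).
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:match}]
Put $h=a(w)$ and identify $R_+$ with $R/\{\pm1\}$. Consider one step $w''=s_\beta w'$ of the chain \eqref{eq:chain}. By \eqref{eq:step}, $0\le u_\beta(w')\le h$. The reflection $s_\beta$ acts on $R/\{\pm1\}$ as an involution that preserves $k$. For $\alpha\in R$ let $\gamma=s_\beta\alpha=\alpha-\ip\alpha\beta\beta$. Writing $z=w'y$, we have
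\begin{align*}
u_\alpha(w')&=\ip\alpha x\ip\alpha z,& u_\gamma(w')&=\ip\gamma x\ip\gamma z,\\
u_\alpha(w'')&=\ip\alpha x\ip\gamma z,& u_\gamma(w'')&=\ip\gamma x\ip\alpha z.
\end{align*}
If $\gamma=\pm\alpha$, then $|u_\alpha(w'')|=|u_\alpha(w')|$. Otherwise, observe that the two rows have the same product. Their sums differ by
\[
\ip{\alpha-\gamma}x\ip{\alpha-\gamma}z=\ip\alpha\beta^2u_\beta(w')\in[0,4h].
\]
Lemma~\ref{lem:pair} therefore applies to the two rows, after each is ordered by absolute value.

We treat every orbit of the involution in this way. The result is a $k$-preserving permutation of $R_+$ that matches the numbers $|u_\alpha(w')|\vee h$ with the numbers $|u_\alpha(w'')|\vee h$ up to a factor $7$. Composing these permutations along the chain, we obtain a $k$-preserving permutation $\pi$ with
\[
7^{-|R_+|}(u_\alpha\vee h)\le|u_{\pi\alpha}(w)|\vee h\le7^{|R_+|}(u_\alpha\vee h).
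\]
Finally, $u_{\pi\alpha}(w)$ is the difference of the nonnegative numbers $a(s_{\pi\alpha}w)$ and $h$. Hence
\[
|u_{\pi\alpha}(w)|\vee h\le a(s_{\pi\alpha}w)\vee h\le2\bigl(|u_{\pi\alpha}(w)|\vee h\bigr).\qedhere
\]
\end{proof}

The next two proofs use the following fact. The maximum of finitely many smooth functions is Lipschitz on compact intervals. At each interior point where it is differentiable, its derivative equals that of any function attaining the maximum. The same holds for the minimum.

\begin{lemma}\label{lem:upper}
Let $\delta=1/(1+2\kappa)$. For every $w\in G$,
\[
v_w(1)\le\frac{1}{1+\delta a(w)}\prod_{\alpha\in R_+}\Bigl(1+\frac{\delta u_\alpha}{A}\Bigr)^{-k_\alpha}.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:upper}]
Put $\sigma_w=\delta t\,a(w)$ and $\varphi(s)=s/(1+s)$, and define
\[
U(t)=\max_{w\in G}\,(1+\sigma_w)v_w(t).
\]
Then $U(0)=1$. Let $t\in(0,1)$ be a point of differentiability, and let $w$ attain the maximum. For each $\alpha\in R_+$,
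\[
\frac{v_{s_\alpha w}}{v_w}-1\le\frac{1+\sigma_w}{1+\sigma_{s_\alpha w}}-1\le\sigma_w-\varphi(\sigma_{s_\alpha w}).
\]
Since $t\,a(w)=(1+2\kappa)\sigma_w$, Equation~\eqref{eq:ode} gives
\begin{align*}
\frac{tU'}{U}&\le\sigma_w-(1+2\kappa)\sigma_w+\sum_{\alpha\in R_+}k_\alpha\bigl\{\sigma_w-\varphi(\sigma_{s_\alpha w})\bigr\}\\
&=-\sum_{\alpha\in R_+}k_\alpha\bigl\{\sigma_w+\varphi(\sigma_{s_\alpha w})\bigr\}.
\end{align*}
By Lemma~\ref{lem:match}, $u_\alpha/A\le a(w)+a(s_{\pi\alpha}w)$. The function $\varphi$ is increasing and $1$-Lipschitz on $[0,\infty)$, so
\[
\varphi(\delta tu_\alpha/A)\le\sigma_w+\varphi(\sigma_{s_{\pi\alpha}w}).
\]
As $\pi$ preserves $k$, it follows that for almost every $t$,
\[
(\log U)'(t)\le-\sum_{\alpha\in R_+}k_\alpha\,\frac{\delta u_\alpha/A}{1+\delta tu_\alpha/A}.
\]
Integration over $(0,1)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
We have
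\[
v_e(1)\ge e^{-(1+\kappa A)|G|}\prod_{\alpha\in R_+}(1\vee Au_\alpha)^{-k_\alpha}.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:lower}]
Define
\[
G_t=\{w\in G:t\,a(w)\le1\},\qquad L(t)=\min_{w\in G_t}v_w(t).
\]
The sets $G_t$ contain $e$, decrease with $t$, and change only finitely many times. Thus $L$ is positive and piecewise Lipschitz on $[0,1]$, and all its jumps are upward. Moreover $L(0+)=1$ and $L(1)\le v_e(1)$.

Let $t$ be a point of differentiability near which $G_t$ is constant, and let $w\in G_t$ attain the minimum. We have $v_{s_\alpha w}\ge v_w$ if $s_\alpha w\in G_t$, and $v_{s_\alpha w}>0$ in any case. So \eqref{eq:ode} gives
\begin{equation}\label{eq:min}
\frac{tL'}{L}\ge-t\,a(w)-\sum_{\alpha\in R_+}k_\alpha\,\ind\bigl(t\,a(s_\alpha w)>1\bigr).
\end{equation}
If $At\,a(w)\le1$, then by Lemma~\ref{lem:match} the inequality $t\,a(s_{\pi\alpha}w)>1$ implies $Atu_\alpha>1$. If $At\,a(w)>1$, then the sum in \eqref{eq:min} is at most $\kappa\le\kappa At\,a(w)$. In both cases, because $w\in G_t$,
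\[
(\log L)'(t)\ge-\sum_{\alpha\in R_+}\frac{k_\alpha}{t}\,\ind(Atu_\alpha>1)-(1+\kappa A)\sum_{w'\in G}a(w')\,\ind\bigl(t\,a(w')\le1\bigr).
\]
The integral of $t^{-1}\ind(Atu_\alpha>1)$ over $(0,1)$ is $\log(1\vee Au_\alpha)$. Each term of the last sum has integral at most $1$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bessel}]
Lemma~\ref{lem:upper} gives the upper bound for every $E_k(x,wy)$, and hence for their average $J_k(x,y)$. Lemma~\ref{lem:lower} gives the lower bound for $E_k(x,y)$. By positivity, $J_k(x,y)\ge E_k(x,y)/|G|$.
\end{proof}

\section{The matrix Langevin distribution and bounds for ${}_0F_1$}\label{sec:ML}

The matrix Langevin ($\ML$) distribution with parameter $F=MDV^T$, where $M\in\St$, $\bd\in\R_+^p$ and $V\in\Op$, has density
\[
f_{\ML}(X;M,\bd,V)=\frac{\etr(VDM^TX)}{\hyp}
\]
with respect to $\mu$. Here ${}_0F_1(n/2,B^TB/4)=\int_{\St}\etr(B^TX)\,d\mu(X)$ for $B\in\R^{n\times p}$. To study the prior we need the double average
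\[
\Phi(\bd,\bpsi)=\int_{\Op}\int_{\St}\etr(VDM^T\Psi)\,d\mu(M)\,d\mu_2(V).
\]
By invariance it depends on $\Psi$ only through $\bpsi$, and it is symmetric in $d_1,\dots,d_p$. The inner integral equals ${}_0F_1(n/2,DV^T\Psi^T\Psi VD/4)$. Averaging its expansion in zonal polynomials $C_\lambda$ over $V$ \citep[Chapter~7]{Muirhead} gives the function ${}_0F_1$ of two matrix arguments,
\begin{equation}\label{eq:series}
\Phi(\bd,\bpsi)=\sum_\lambda\frac{C_\lambda(D^2/4)\,C_\lambda(\Psi^T\Psi)}{(n/2)_\lambda\,|\lambda|!\;C_\lambda(\mathbf I_p)} .
\end{equation}

Consider the root system $B_p=\{\pm\sqrt2e_i\}\cup\{\pm e_i\pm e_j:i<j\}$, whose closed chamber is $\overline{\mathcal S}_p$. Give the first set of roots multiplicity $k_1\ge0$ and the second set multiplicity $1/2$. It is known that $J_k(\bd,\bpsi)$ is then the series \eqref{eq:series} with $n/2$ replaced by $k_1+p/2$ (\citealp{BF}; \citealp[Section~4]{Ros07}). Consequently
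\begin{equation}\label{eq:ident}
\Phi=J_k\qquad\text{for}\qquad k(\pm\sqrt2e_i)=\frac{n-p}2,\quad k(\pm e_i\pm e_j)=\frac12 .
\end{equation}

\begin{lemma}\label{lem:0F1}
For all $\bd,\bpsi\in\overline{\mathcal S}_p$, with constants that depend only on $n$ and $p$,
\begin{enumerate}[(a)]
\item $\displaystyle\Phi(\bd,\bpsi)\asymp e^{\ip\bd\bpsi}\prod_{i=1}^p(1+d_i\psi_i)^{-(n-i)/2}\prod_{i<j}\bigl\{1+(d_i-d_j)(\psi_i-\psi_j)\bigr\}^{-1/2}$,
\item $\displaystyle\hyp\asymp\etr(D)\prod_{i=1}^p(1+d_i)^{-(n-i)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:0F1}]
Apply Theorem~\ref{thm:bessel} to \eqref{eq:ident}. The roots $e_i-e_j$ give the last product in (a). For $i<j$ we have $d_i\psi_i\le(d_i+d_j)(\psi_i+\psi_j)\le4d_i\psi_i$. So the root $\sqrt2e_i$ and the $p-i$ roots $e_i+e_j$ with $j>i$ together contribute $1+d_i\psi_i$ to the power $-(n-p)/2-(p-i)/2=-(n-i)/2$. Part (b) is the case $\Psi^T\Psi=\mathbf I_p$.
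\end{proof}

Part (b) sharpens Lemmas~2 and~4 of \citet{Pal}, which bound ${}_0F_1(n/2,D^2/4)$ above by $\etr(D)$ and below by a multiple of $\etr((1-\delta)D)$ for each $\delta>0$. The upper bound in (b) can also be read off from the envelope of the rejection sampler of \citet{Hoff}.

\section{Conjugate Prior for the $\ML$-Distribution}\label{sec:prior}

\subsection{A necessary and sufficient condition for propriety}

\begin{defn}[\citealp{Pal}]
For $\nu>0$ and $\Psi\in\R^{n\times p}$, the kernel of the joint conjugate prior is
\[
g(M,\bd,V;\nu,\Psi)=\frac{\etr(\nu\,VDM^T\Psi)}{\left[\hyp\right]^{\nu}},\qquad(M,\bd,V)\in\St\times\R_+^p\times\Op .
\]
We write $Z(\nu,\Psi)\in(0,\infty]$ for its integral with respect to $\mu\times\mu_1\times\mu_2$. The prior is proper if $Z(\nu,\Psi)<\infty$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $\nu>0$ and $\Psi\in\R^{n\times p}$, and let $r$ be the number of singular values of $\Psi$ equal to one. Then $Z(\nu,\Psi)<\infty$ if and only if one of the following holds:
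\begin{enumerate}[(a)]
\item $\nrm\Psi<1$;
\item $\nrm\Psi=1$ and $\nu<\nu^*(r)$, where $\nu^*(r)$ is given by \eqref{eq:threshold}.
\end{enumerate}
\end{theorem}

In particular, the prior is improper at the threshold $\nu=\nu^*(r)$. The singular values below one affect the answer only through their number. The threshold is always less than $2$, and it exceeds $1$ exactly when $r\le p-3$. For $p=1$ it equals $1-2/(n-1)$; this is the case of the sphere, studied by \citet{HG}. In the excluded case $n=p=1$, the integral of $g$ over $M$ and $V$ is $\cosh(\nu\Psi d)/\cosh^\nu(d)$, so the prior is proper exactly when $|\Psi|<1$.

\begin{example}\label{ex:vcg}
The vectorcardiogram data analyzed by \citet{Pal} lie on $\mathcal V_{3,2}$, where $\nu^*(1)=1/2$ and $\nu^*(2)=-1/3$. If $\psi_1=1>\psi_2$, the prior is proper exactly when $\nu<1/2$. If $\psi_1=\psi_2=1$, it is never proper.
\end{example}

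\subsection{The marginal density and the normalizing constant}

Integrating $g$ over $M$ and $V$ gives the unnormalized marginal density of $\bd$,
\[
m(\bd)=\frac{\Phi(\nu\bd,\bpsi)}{\left[\hyp\right]^\nu}.
\]
It is symmetric in $\bd$, so $Z(\nu,\Psi)=p!\int_{\Sp}m\,d\mu_1$. Put $\epsilon_i=1-\psi_i$. When $\nrm\Psi\le1$ we have $0\le\epsilon_1\le\dots\le\epsilon_p\le1$, and we define
\[
f_i(t)=(1+t)^{(\nu-1)(n-i)/2}\prod_{j=i+1}^p(1+\epsilon_jt)^{-1/2},\qquad t\ge0.
\]

\begin{theorem}\label{thm:Z}
Let $\nu>0$. The following estimates hold with constants that depend only on $n$, $p$ and $\nu$.
\begin{enumerate}[(a)]
\item For all $\Psi$ and all $\bd\in\Sp$,
\[
m(\bd)\asymp e^{-\nu\ip\beps\bd}\prod_{i=1}^p\left[\frac{(1+d_i)^\nu}{1+d_i\psi_i}\right]^{(n-i)/2}\prod_{i<j}\bigl\{1+(d_i-d_j)(\psi_i-\psi_j)\bigr\}^{-1/2}.
\]
\item For all $\Psi$ with $\nrm\Psi\le1$,
\[
Z(\nu,\Psi)\asymp\int_{\Sp}\prod_{i=1}^pf_i(d_i)\,\ind(\epsilon_id_i\le1)\,d\mu_1(\bd),
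\]
where the two sides may be infinite together.
\item The estimate
\begin{equation}\label{eq:product}
Z(\nu,\Psi)\asymp\prod_{i=1}^p(1-\psi_i)^{-\rho_i},\qquad\rho_i=\frac{(\nu-1)(n-i)+2i+1-p}{2},
\end{equation}
holds uniformly over $\{\Psi:\nrm\Psi<1\}$ if and only if $\nu>1+(p-3)/(n-1)$. In particular, it holds for all $\nu\ge2$.
\end{enumerate}
\end{theorem}

No separation of the singular values is assumed, and they may approach one at unrelated rates. The critical value in (c) equals $\nu^*(1)$, the largest of the thresholds \eqref{eq:threshold}. So the product formula fails as soon as $\nu$ reaches the range in which some prior with $\nrm\Psi=1$ is proper.

\subsection{Other base measures and prior moments}

Part (a) of Theorem~\ref{thm:Z} reduces propriety to the integrability of an elementary function, whatever measure is placed on $\bd$. For weights of polynomial growth the answer is again explicit.

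\begin{defn}\label{def:weight}
Let $\Lambda=\{\bd\in\Sp:d_p\ge1,\ d_i\ge2d_{i+1}\text{ for }i<p\}$. A symmetric measurable function $\omega:\R_+^p\to[0,\infty)$ has \emph{growth exponents} $(b_1,\dots,b_p)\in\R^p$ if
\[
\omega(\bd)\lesssim\prod_{i=1}^p(1+d_i)^{b_i}\ \text{ on }\Sp,\qquad\omega(\bd)\asymp\prod_{i=1}^p(1+d_i)^{b_i}\ \text{ on }\Lambda .
\]
\end{defn}

\begin{theorem}\label{thm:weight}
Let $\nu$, $\Psi$ and $r$ be as in Theorem~\ref{thm:main}, and let $\omega$ have growth exponents $(b_1,\dots,b_p)$. Put
\[
\Theta_l=\frac l4\bigl\{(\nu-1)(2n-l-1)-2(p-r-2)\bigr\}.
\]
Then $\omega(\bd)\,g(M,\bd,V;\nu,\Psi)$ is integrable if and only if $\nrm\Psi\le1$ and
\begin{equation}\label{eq:criterion}
\Theta_l+b_1+\dots+b_l<0\qquad\text{for all }1\le l\le r .
\end{equation}
\end{theorem}

Condition \eqref{eq:criterion} is empty when $\nrm\Psi<1$. Its $l$-th inequality governs the region where the $l$ largest concentration parameters tend to infinity together.

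\begin{example}
Lebesgue measure on $F$ corresponds to $\omega(\bd)=\prod_id_i^{\,n-p}\prod_{i<j}|d_i^2-d_j^2|$, which has $b_i=n+p-2i$. Here $\Theta_1+b_1=\{\nu(n-1)+n+p+r-1\}/2>0$. We recover the result of \citet{HG} that the prior on the natural parameter is proper exactly when $\nrm\Psi<1$. Thus the proper priors in Theorem~\ref{thm:main}(b) have no counterpart in that family.
\end{example}

\begin{example}
Suppose that $\nrm\Psi=1$ and $\nu<\nu^*(r)$, and let $s>0$. Taking $\omega(\bd)=(1+\max_id_i)^s$ shows that $\nrm F^s$ has finite prior expectation if and only if $s<-\max_{l\le r}\Theta_l$. Every proper prior with $\nrm\Psi=1$ therefore has heavy tails. In Example~\ref{ex:vcg} the condition is $s<1/2-\nu$.
\end{example}

\section{Properties of Posterior}\label{sec:post}

\subsection{Posterior propriety under the uniform prior}

Let $W_1,\dots,W_N\in\St$ be observations with mean $\overline W$. Under the uniform improper prior $\mu\times\mu_1\times\mu_2$, the posterior kernel is $g(\,\cdot\,;N,\overline W)$. \citet[Theorem~7]{Pal} show that it is almost surely proper if $N\ge2$ and $p<n$, or if $N\ge3$ and $p=n\ge3$; see also \citet{JM}. The next theorem covers every sample.

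\begin{theorem}\label{thm:post}
Assume the uniform improper prior.
\begin{enumerate}[(a)]
\item The posterior is proper if and only if there is no $x\ne0$ with $W_1x=\dots=W_Nx$. Equivalently, it is proper if and only if $\nrm{\overline W}<1$. In particular, it is improper for $N=1$.
\item Let $W_1,\dots,W_N$ be independent draws from an $\ML$ distribution, with $N\ge2$. If $p<n$ or $N\ge3$, the posterior is almost surely proper. If $p=n$ and $N=2$, then up to a null set it is proper exactly on the event $\det W_1\det W_2=(-1)^n$, whose probability lies strictly between $0$ and $1$.
\end{enumerate}
\end{theorem}

\subsection{The marginal likelihood}

Under a prior kernel $g(\,\cdot\,;\nu,\Psi)$, proper or not, the posterior kernel is $g(\,\cdot\,;\nu+N,\widehat\Psi)$ with $\widehat\Psi=(\nu\Psi+N\overline W)/(\nu+N)$. Theorem~\ref{thm:main} therefore decides posterior propriety for every such prior and every sample.

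If the prior is proper, the marginal likelihood is $Z(\nu+N,\widehat\Psi)/Z(\nu,\Psi)$. For $N\ge2$, formula \eqref{eq:product} applies to the numerator. It gives the order of the marginal likelihood in terms of the singular values of $\widehat\Psi$, uniformly over all samples of size $N$.

\section{Discussion and Future Directions}\label{sec:disc}

Theorem~\ref{thm:main} leaves no value of $(n,p,\nu,\Psi)$ undecided. The estimates behind it have the correct order, but we have not tried to optimize their constants, which are far too large for numerical use. The constants in Theorem~\ref{thm:Z} also depend on $\nu$, so that theorem does not describe the limit $N\to\infty$.

Two refinements would be useful in computation. Moderate constants in Lemma~\ref{lem:0F1} would supply envelopes for rejection sampling of $\bd$ that do not require evaluating ${}_0F_1$ to construct. A version of \eqref{eq:product} with explicit dependence on $\nu$ would give approximations to Bayes factors. Since Theorem~\ref{thm:bessel} holds for all root systems, the same approach is available for the complex and quaternionic Stiefel manifolds and for the matrix Fisher distribution on $SO(n)$.

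\appendix
\section{Proofs of the theorems}

We prove Theorem~\ref{thm:Z} first, then Theorem~\ref{thm:weight}, and deduce Theorems~\ref{thm:main} and~\ref{thm:post}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:Z}]
(a) Insert both parts of Lemma~\ref{lem:0F1} into the definition of $m$, and use $1+\nu u\asymp1+u$ for $u\ge0$.

(b) Let $\nrm\Psi\le1$ and $\bd\in\Sp$, and put $z=\ip\beps\bd\ge0$. For $i<j$ let
\[
q_{ij}=(d_i-d_j)(\psi_i-\psi_j)=(d_i-d_j)(\epsilon_j-\epsilon_i).
\]
Clearly $0\le q_{ij}\le\epsilon_jd_i$. Also $\epsilon_jd_i=q_{ij}+\epsilon_id_i+\epsilon_jd_j-\epsilon_id_j\le q_{ij}+z$, and $d_i=d_i\psi_i+\epsilon_id_i\le d_i\psi_i+z$. Hence
\[
1\le\frac{1+\epsilon_jd_i}{1+q_{ij}}\le1+z,\qquad1\le\frac{1+d_i}{1+d_i\psi_i}\le1+z .
\]
Any fixed power of $1+z$ is bounded by a multiple of $e^{\nu z/2}$, so part (a) gives
\begin{equation}\label{eq:factor}
e^{-\nu z}\prod_{i=1}^pf_i(d_i)\ \lesssim\ m(\bd)\ \lesssim\ e^{-\nu z/2}\prod_{i=1}^pf_i(d_i).
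\end{equation}

For $K\ge1$ define
\[
Q(K)=\int_{\Sp}\prod_{i=1}^pf_i(d_i)\,\ind(\epsilon_id_i\le K)\,d\mu_1(\bd).
\]
On the region defining $Q(1)$ we have $z\le p$, so $Q(1)\lesssim Z(\nu,\Psi)$. For the reverse bound, note that $f_i(Kt)\le K^{n\nu}f_i(t)$. Rescaling $\bd$ by $K$ therefore gives $Q(K)\le K^{p(1+n\nu)}Q(1)$. Since $z\ge\max_i\epsilon_id_i$, the upper bound in \eqref{eq:factor} yields
\[
Z(\nu,\Psi)\lesssim\sum_{K=1}^\infty e^{-\nu(K-1)/2}Q(K)\lesssim Q(1).
\]

(c) Put $\tau_i=\{(\nu-1)(n-i)-(p-i)\}/2$, so that $\rho_i=\tau_i+1+(i-1)/2$. The condition $\nu>1+(p-3)/(n-1)$ says that $\tau_1+1>0$. Suppose that it holds. The expression $\tau_i+1$ is affine in $i$ and equals $(n-p+2)/2>0$ at $i=n$. So it is positive for all $1\le i\le p$.

Since $1+\epsilon_jt\ge\epsilon_j(1+t)$, we have $f_i(t)\le(1+t)^{\tau_i}\prod_{j>i}\epsilon_j^{-1/2}$. Dropping the ordering of the $d_i$, we obtain
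\[
Q(1)\le\prod_{i=1}^p\epsilon_i^{-(i-1)/2}\int_0^{1/\epsilon_i}(1+t)^{\tau_i}\,dt\lesssim\prod_{i=1}^p\epsilon_i^{-\rho_i}.
\]
For the lower bound, consider the box $2^{-i}<\epsilon_id_i<2^{1-i}$, $i=1,\dots,p$. It lies in $\Sp$ because the $\epsilon_i$ are nondecreasing. On it, $1+d_i\asymp1/\epsilon_i$ and $1+\epsilon_jd_i\asymp\epsilon_j/\epsilon_i$ for $j>i$. Therefore $f_i(d_i)\asymp\epsilon_i^{-\tau_i}\prod_{j>i}\epsilon_j^{-1/2}$. The volume of the box is of order $\prod_i\epsilon_i^{-1}$, and \eqref{eq:product} follows.

Now suppose that $\rho_1=\tau_1+1\le0$. Take $\epsilon_2=\dots=\epsilon_p=1$ and let $\epsilon_1\to0$. Then $f_1(t)=(1+t)^{\tau_1}$, and
\[
Q(1)\gtrsim\int_1^{1/\epsilon_1}(1+t)^{\tau_1}\,dt .
\]
The right side is bounded away from zero if $\rho_1<0$, and it tends to infinity if $\rho_1=0$. In both cases $\epsilon_1^{\rho_1}Q(1)\to\infty$, so \eqref{eq:product} fails.
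\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weight}]
In this proof the constants may also depend on $\Psi$ and $\omega$. By symmetry, we must decide when $I=\int_{\Sp}\omega\,m\,d\mu_1$ is finite. Let $B_j=[4^{p-j},\,2\cdot4^{p-j}]$.

Suppose that $\nrm\Psi>1$. Restrict the integral to $d_1\ge4^p$ and $d_j\in B_j$ for $j\ge2$. This region lies in $\Lambda$. By Theorem~\ref{thm:Z}(a), the integrand there is at least a constant times $e^{\nu(\psi_1-1)d_1}(1+d_1)^{-C}$ for some $C$. Hence $I=\infty$.

Suppose that $\nrm\Psi\le1$. Then $\epsilon_i=0$ for $i\le r$ and $\epsilon_j>0$ for $j>r$. For $i\le r$ it follows that
\[
(1+t)^{b_i}f_i(t)\asymp(1+t)^{\theta_i},\qquad\theta_i=\frac{(\nu-1)(n-i)-(p-r)}2+b_i .
\]
Summing over $i\le l$ gives
\[
c_l:=\sum_{i=1}^l(\theta_i+1)=\Theta_l+b_1+\dots+b_l,\qquad1\le l\le r.
\]
Substitute $1+d_i=\exp(t_i+\dots+t_r)$ for $i\le r$. This maps $(0,\infty)^r$ bijectively onto $\{d_1>\dots>d_r>0\}$, with Jacobian $\prod_{i\le r}(1+d_i)$. It turns the density $\prod_{i\le r}(1+d_i)^{\theta_i}$ into $\prod_{l\le r}e^{c_lt_l}$.

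We first use the upper bound in \eqref{eq:factor}. Each variable $d_j$ with $j>r$ carries the factor $e^{-\nu\epsilon_jd_j/2}$ times a function of polynomial growth, so its integral over $(0,\infty)$ is finite. Thus
\[
I\lesssim\prod_{l=1}^r\int_0^\infty e^{c_lt}\,dt,
\]
which is finite under \eqref{eq:criterion}. This includes the case $r=0$.

Conversely, let $r\ge1$. Restrict the integral to $t_l\ge p\log4$ for $l\le r$ and $d_j\in B_j$ for $j>r$. This region lies in $\Lambda$, and $z$ is bounded on it. The lower bound in \eqref{eq:factor} gives
\[
I\gtrsim\prod_{l=1}^r\int_{p\log4}^\infty e^{c_lt}\,dt,
\]
which is infinite if some $c_l\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:weight} with $\omega=1$ and $b_1=\dots=b_p=0$. Since $2n-l-1\ge n-1>0$, condition \eqref{eq:criterion} reads
\[
\nu<1+\frac{2(p-r-2)}{2n-l-1}\qquad\text{for all }1\le l\le r .
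\]
The right side is smallest at $l=1$ if $r\le p-2$, and at $l=r$ if $r\ge p-1$. These values are the ones in \eqref{eq:threshold}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:post}]
(a) For a unit vector $x$, the vector $\overline Wx$ is the mean of the unit vectors $W_ix$. Its length is at most one, with equality exactly when all $W_ix$ coincide. So $\nrm{\overline W}\le1$, and the two conditions in (a) are equivalent. By Theorem~\ref{thm:main}, it remains to check that $N\ge\nu^*(r)$ whenever $\nrm{\overline W}=1$. If $N\ge2$, this holds because $\nu^*(r)<2$. If $N=1$, then $r=p$ and $\nu^*(p)<1$.

(b) An $\ML$ distribution has the same null sets as $\mu$, so we may assume that the $W_i$ are uniform. We use the fact that a real analytic function on a connected manifold is either identically zero or nonzero almost everywhere.

If $p<n$, then $\St$ is connected. The function $\det\{(W_1-W_2)^T(W_1-W_2)\}$ is nonzero at $W_2=-W_1$. Hence $W_1-W_2$ is almost surely injective, and (a) applies.

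If $p=n$, then $H=W_1^TW_2$ is uniform on $O(n)$, and $\ker(W_1-W_2)=\ker(\mathbf I_n-H)$. The component $\det H=(-1)^n$ contains $-\mathbf I_n$, so $\det(\mathbf I_n-H)\ne0$ almost everywhere on it. On the other component $\det(-H)=-1$, and the identity
\[
\det(\mathbf I_n-H)=\det(-H)\det(\mathbf I_n-H^T)
\]
forces $\det(\mathbf I_n-H)=0$. Both components have positive probability. This proves the claim for $N=2$.

The second component contains $\operatorname{diag}(1,-1,\dots,-1)$, at which the derivative of the characteristic polynomial at $1$ is nonzero. So the eigenvalue $1$ is simple almost everywhere on that component. Thus $\ker(W_1-W_2)$ almost surely has dimension at most one. Let $N\ge3$, and suppose that this kernel is spanned by a unit vector $x$. Given $W_1$ and $W_2$, the vector $W_3x$ is uniform on the unit sphere of $\R^n$. Since $n\ge2$, it almost surely differs from $W_1x$, and (a) applies.
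\end{proof}

\end{document}
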